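\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\area}{\mathrm{area}}

\begin{document}
\title{Curves on the torus and disjoint arcs on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aougab and Gaster that a family of pairwise non-homotopic simple closed curves on the torus, any two of which cross at most $k$ times, has at most $k+O(\sqrt k\log k)$ members.
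Earlier proofs rest on a weighted sum of intersection numbers or on the analysis of a linear program.
Here the main term is the circumference of a circle in which the family determines disjoint arcs.
\end{abstract}

\maketitle

\section{Introduction}

Write $T=\bR^2/\bZ^2$ for the torus, and let `curve' mean the homotopy class of an unoriented essential simple closed curve on $T$.
A curve is determined by its slope, a reduced fraction in $\bQ\cup\{1/0\}$, and the geometric intersection number of two curves is
\[
\iota\left(\frac pq,\frac{p'}{q'}\right)=|pq'-p'q|~.
\]
For an integer $k\ge1$, a \emph{$k$-system} is a set of curves on which $\iota$ never exceeds $k$, and $\eta_T(k)$ is the largest size of such a set.

The study of $k$-systems on surfaces goes back to Juvan, Malni\v{c} and Mohar \cite{JMM}; see \cite{Przytycki,Greene} for higher genus.
On the torus, Agol noticed that a $k$-system injects into the projective line modulo any prime larger than $k$ \cite{Agol}.
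With the prime gap estimate of Baker, Harman and Pintz \cite{BHP}, this gives $\eta_T(k)\le k+O(k^{21/40})$.
Aougab and Gaster lowered the error to $O(\sqrt k\log k)$ without using prime gaps \cite{AG}.

The exact answer has since been found, with computer assistance.
Balla, Filakovsk\'y, Kielak, Kr\'al' and Schlomberg determined $\eta_T(k)$ for every $k$, finding that it is at most $k+6$, and they also gave a computer-free proof that $\eta_T(k)\le k+O(1)$ \cite{BFKKS}.
Independently, Kriepke and Schymura determined $\eta_T(k)$ for all large $k$ \cite{KS}.

This note gives a simpler proof of the theorem of Aougab and Gaster, with explicit constants.
It uses none of the results above.

\begin{theorem}
\label{main thm}
For every $k\ge1$ we have $\eta_T(k)\le k+\sqrt k\,(\log k+6)$.
In particular, $\eta_T(k)\le k+10\sqrt k\log k$ for $k\ge2$.
\end{theorem}

For a $k$-system $\Gamma$ with more than $k$ curves, the proof has two steps.
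\begin{enumerate}
\item The slopes of $\Gamma$ with denominator $q$ span an interval $I_q$, and up to a small error there are at most $\phi(q)|I_q|$ of them.
Place a copy of $I_q$ on a circle of circumference $k+1$ and rotate it by $a/q$ of a turn, once for each residue $a$ prime to $q$.
\emph{The resulting arcs, over all $a$ and $q$, are disjoint}, so $\sum_q\phi(q)|I_q|\le k+1$.
See Lemma~\ref{lem:arcs}.

\item By the pigeonhole principle, two oriented curves of $\Gamma$ are congruent modulo $\lceil\sqrt k\,\rceil$.
With their difference as a coordinate axis, all denominators are at most $2\sqrt k$, and the errors in the first step add up to $O(\sqrt k\log k)$.
See Proposition~\ref{prop:exists curve}.
\end{enumerate}

The plan of making the denominators small and then counting one denominator at a time comes from \cite{AG}, and is also followed in \cite{BFKKS,KS}.
Its central difficulty is the bound on $\sum\phi(q)|I_q|$, which appears in some form in all three papers.
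Aougab and Gaster construct a graph in which the vertex $q$ has valence $\phi(q)$, prove an identity for its edge weights by induction, and average intersection numbers over its edges \cite[\S4]{AG}.
The later papers estimate the optima of a family of linear programs \cite[\S4]{BFKKS}, \cite[\S\S3--5]{KS}.
The disjoint arcs replace this work, and as far as we know they are new in this problem.
The second step is a standard device from the geometry of numbers.
It replaces the hyperbolic geometry of \cite{AG}, the lattice reduction of \cite{BFKKS}, and the lattice width theorem used in \cite{KS}.

\subsection*{Organization}
Notation and a counting lemma are in \S\ref{sec:prelim}, and two examples are in \S\ref{sec:examples}.
The two steps occupy \S\ref{sec:counting} and \S\ref{sec:height}, and \S\ref{sec:pf} combines them.
The last section, \S\ref{sec:constant}, is a supplement: it shows that a little more work recovers the bound $k+O(1)$.

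\section{Preliminaries}
\label{sec:prelim}

\subsection{Vectors and heights}
The two orientations of the curve $p/q$ correspond to the primitive vectors $\pm(p,q)\in\bZ^2$, and $\iota$ is the absolute value of the determinant.
The group $\SL(2,\bZ)$ preserves $\iota$ and acts transitively on curves.
Subsets of $k$-systems are $k$-systems, so it suffices to bound the finite ones.
From now on $\Gamma$ is a finite nonempty $k$-system, $n$ is its size, and $V=-V$ is the corresponding set of $2n$ primitive vectors.

The following is the notion of height from \cite{AG}, except that $\alpha$ need not belong to $\Gamma$.

\begin{definition}[`Height']
For a curve $\alpha$, put $\hgt(\Gamma,\alpha)=\max\{\iota(\alpha,\gamma):\gamma\in\Gamma\}$.
\end{definition}

Denominators are taken to be non-negative, so $\hgt(\Gamma,1/0)$ is the largest denominator in $\Gamma$.

\subsection{Fractions in an interval}
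As usual, $\phi$ is Euler's function, $\mu$ is the M\"obius function, and $d(q)$ counts the divisors of $q$.
We write $|I|$ for the length of an interval $I$, which may be zero.
The next estimate is classical, and is also used in \cite{AG,KS}.

\begin{lemma}
\label{lem:fractions}
A compact interval $I$ contains at most $\phi(q)|I|+d(q)$ reduced fractions with denominator $q\ge1$.
\end{lemma}

\begin{proof}
By inclusion--exclusion, the number of integers in $qI$ prime to $q$ is $\sum_{j\mid q}\mu(j)\,\#(j\bZ\cap qI)$.
Each $\#(j\bZ\cap qI)$ is within $1$ of $q|I|/j$, and $\sum_{j\mid q}\mu(j)\,q/j=\phi(q)$.
\end{proof}

Let $D$ be the set of positive denominators that occur in $\Gamma$.
For $q\in D$, let $I_q\subset\bR$ be the smallest closed interval containing the slopes of $\Gamma$ with denominator $q$.

\section{Two examples}
\label{sec:examples}

These examples only illustrate the arcs, and play no part in the proof.
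\begin{itemize}
\item The $k$-system $\{\frac10,0,1,\ldots,k\}$ has $I_1=[0,k]$.
This gives one arc, of length $k$, in $\bR/(k+1)\bZ$.

\item The $5$-system $\{\frac10,0,1,2,3,4,\frac32,\frac52\}$ has $I_1=[0,4]$ and $I_2=[\frac32,\frac52]$.
A half turn of $\bR/6\bZ$ carries $I_2$ to $[\frac92,\frac{11}2]$, inside the gap left by $I_1$.
\end{itemize}

\section{Counting curves using heights}
\label{sec:counting}

The goal of this section is the following bound.

\begin{proposition}
\label{prop:count}
If $\hgt(\Gamma,\alpha)\le h$ for a curve $\alpha$ and a real number $h\ge1$, then
\[
n\le k+2+h(1+\log h)~.
\]
\end{proposition}

The main term comes from the next lemma, which makes no assumption on heights.

\begin{lemma}[`Disjoint arcs']
\label{lem:arcs}
We have $\displaystyle\sum_{q\in D}\phi(q)|I_q|\le k+1$.
\end{lemma}

\begin{proof}
For $q,r\in D$, equal or not,
\begin{equation}
\label{eq:close}
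|x-y|\le\frac k{qr}\qquad\text{for all }x\in I_q,\ y\in I_r~.
\end{equation}
Indeed, $|x-y|$ is largest when $x$ and $y$ are endpoints.
These are slopes of $\Gamma$, and for them $qr|x-y|=\iota(x,y)\le k$.

Put $N=k+1$, and assign to each reduced fraction $a/q\in\bQ$ with $q\in D$ the interval $I_q+Na/q$.
These intervals are pairwise disjoint.
For if $x+Na/q=y+Nb/r$ with $x\in I_q$, $y\in I_r$ and $a/q\ne b/r$, then
\[
|x-y|=N\left|\frac aq-\frac br\right|\ge\frac N{qr}~,
\]
contrary to \eqref{eq:close}.

Translation by $N$ takes the interval assigned to $a/q$ to the one assigned to $a/q+1$.
Hence the union of the intervals with $0\le a/q<1$ injects into the circle $\bR/N\bZ$.
This union consists of $\phi(q)$ translates of $I_q$ for each $q\in D$, and its total length is at most $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Use $\SL(2,\bZ)$ to move $\alpha$ to $1/0$, so that every $q\in D$ is at most $h$.
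Allowing one for the curve $1/0$, Lemmas~\ref{lem:fractions} and~\ref{lem:arcs} give
\[
n\le1+\sum_{q\in D}\bigl(\phi(q)|I_q|+d(q)\bigr)\le k+2+\sum_{q\le h}d(q)~.
\]
Finally, $\sum_{q\le h}d(q)=\sum_{j\le h}\lfloor h/j\rfloor\le h(1+\log h)$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:arcs} is a continuous version of Agol's argument \cite{Agol}.
When $q$ is prime to $N$, exactly one of the points $p/q+Na/q$ with $0\le a<q$ is an integer, and it represents Agol's residue $pq^{-1}$ modulo $N$.
Measuring length in $\bR/N\bZ$, instead of counting points of $\bZ/N\bZ$, removes the need for $N$ to be prime.
The disjointness itself is the familiar reason why major arcs do not overlap in the circle method.
\end{remark}

\section{Finding a curve of small relative height}
\label{sec:height}

\begin{proposition}
\label{prop:exists curve}
If $n>k$, then $\hgt(\Gamma,\alpha)\le2\sqrt k$ for some curve $\alpha$.
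\end{proposition}

\begin{proof}
Let $M=\lceil\sqrt k\,\rceil$.
Since $M^2<(\sqrt k+1)^2\le2k+2\le\#V$, two distinct vectors $u,v\in V$ are congruent modulo $M$.
Thus $u-v=me$, where $e\in\bZ^2$ is primitive and $m\ge M$.
For every $w\in V$,
\begin{equation}
\label{eq:height}
|\det(e,w)|=\frac{|\det(u,w)-\det(v,w)|}m\le\frac{2k}m~.
\end{equation}
This is at most $2\sqrt k$, so we may take $\alpha$ to be the curve given by $\pm e$.
\end{proof}

\section{From heights to eta}
\label{sec:pf}

\begin{proof}[Proof of Theorem~\ref{main thm}]
We may assume $n>k$.
By Proposition~\ref{prop:exists curve}, we can apply Proposition~\ref{prop:count} with $h=2\sqrt k$, and so
\[
n\le k+2+\sqrt k\,(\log k+2+2\log2)\le k+\sqrt k\,(\log k+6)~.
\]
The second assertion follows because $6\le9\log k$ for $k\ge2$.
\end{proof}

\section{From a square root to a constant}
\label{sec:constant}

The proof of Theorem~\ref{main thm} is complete.
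We add that the bound $k+O(1)$ of \cite{BFKKS,KS} can also be reached without linear programming.
The area estimate below, its proof, and the idea of combining it with a sieve by $2,3,5,7$ are due to Balla et al.\ \cite[\S3]{BFKKS}.
The constant is far from their sharp value $6$.

\begin{theorem}
For every $k\ge1$ we have $\eta_T(k)\le k+10^{10}$.
\end{theorem}

\begin{proof}
Let $M=10^5$, and suppose that $n>k+M^2$.
Some residue class modulo $M$ meets $V$ in a set $W$ with $\#W\ge2n/M^2>2$.

Suppose first that $W$ lies on a line.
Its two extreme points differ by $me$, where $e$ is primitive and $m\ge M(\#W-1)\ge n/M>k/M$.
As in \eqref{eq:height}, the height of $\Gamma$ relative to $\pm e$ is at most $2k/m<2M$.
Proposition~\ref{prop:count} gives $n\le k+2+2M(1+\log(2M))<k+M^2$, a contradiction.

So $W$ contains non-collinear points $u,v,w$.
Let $K=-K$ be the convex hull of $V$.
By bilinearity, $|\det|\le k$ on $K\times K$.
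Let $c>0$ be the largest second coordinate on $K$, and let $[f(y),g(y)]$ be the horizontal slice of $K$ at level $y\in[0,c]$.
For $0\le\theta\le\pi/2$, the determinant of the right endpoint at level $c\sin\theta$ and the left endpoint at level $c\cos\theta$ is
\[
g(c\sin\theta)\,c\cos\theta-f(c\cos\theta)\,c\sin\theta\le k~.
\]
Integrating in $\theta$ gives $\int_0^c(g-f)\le\pi k/2$, that is, $\area(K)\le\pi k$.

The integer vectors $a=(u-w)/M$ and $b=(v-w)/M$ are independent and lie in $\frac2MK$.
The parallelogram $\{sa+tb:|s|,|t|\le\frac12\}$ therefore lies in $\frac2MK$.
Its integer translates cover the plane, so it contains a measurable fundamental domain $F$ for $\bZ^2$, of area $1$.
As $z$ runs over the points of $V$ in one residue class modulo $210$, the sets $z+210F$ are disjoint subsets of $(1+\frac{420}M)K$.
Hence each class contains at most $1.0042^2\,\pi k/210^2$ points of $V$.
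Primitive vectors are nonzero modulo each of $2,3,5,7$, so they occupy at most $3\cdot8\cdot24\cdot48=27648$ classes.
It follows that
\[
2n\le\frac{27648}{44100}\cdot1.0042^2\cdot\pi k<1.99\,k~,
\]
again a contradiction.
\end{proof}

\begin{thebibliography}{BFKKS24}

\bibitem[Ago00]{Agol}
I.~Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

\bibitem[AG23]{AG}
T.~Aougab and J.~Gaster, \emph{Curves on the torus intersecting at most $k$ times}, Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023), 569--584; arXiv:2008.08172.

\bibitem[BHP01]{BHP}
R.~C.~Baker, G.~Harman and J.~Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. (3) \textbf{83} (2001), 532--562.

\bibitem[BFKKS24]{BFKKS}
I.~Balla, M.~Filakovsk\'y, B.~Kielak, D.~Kr\'al' and N.~Schlomberg, \emph{Curves on the torus with few intersections}, arXiv:2412.18002.

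\bibitem[Gre18]{Greene}
J.~E.~Greene, \emph{On curves intersecting at most once, II}, arXiv:1811.01413.

\bibitem[JMM96]{JMM}
M.~Juvan, A.~Malni\v{c} and B.~Mohar, \emph{Systems of curves on surfaces}, J. Combin. Theory Ser. B \textbf{68} (1996), 7--22.

\bibitem[KS25]{KS}
B.~Kriepke and M.~Schymura, \emph{On generic $\Delta$-modular integer matrices with two rows}, arXiv:2502.15394.

\bibitem[Prz15]{Przytycki}
P.~Przytycki, \emph{Arcs intersecting at most once}, Geom. Funct. Anal. \textbf{25} (2015), 658--670.

\end{thebibliography}

\end{document}
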